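\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\XX}{\mathfrak{X}}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\ch}{ch}

\begin{document}

\title{An effective form of Varchenko's conjecture for very affine varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On a smooth very affine variety $U$ of dimension $r$, a master function with sufficiently general exponents has exactly $|\chi(U)|$ critical points, all nondegenerate. We show that, if $\chi(U)\neq0$, the exponents for which this fails form a hypersurface of degree at most $3r^2|\chi(U)|$. The bound is independent of the embedding and requires no genericity condition at infinity. It comes from a comparison between the cusps of a pair of master functions and the second moment of the twisted Hodge numbers of $U$. We find the best constants for curves and surfaces. For finite unramified maps to a torus, to which the bound also applies, it is optimal within a factor of three in every dimension.
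\end{abstract}

\maketitle

\section{Introduction}

Let $U$ be a smooth irreducible complex variety of dimension $r\ge1$, with a closed embedding
\[
f=(f_1,\ldots,f_n):U\longrightarrow(\C^*)^n.
\]
For $u\in\C^n$, the critical points of the master function $\varphi_u=\prod f_i^{u_i}$ are the zeros of the one-form $\omega_u=\sum u_i\dlog f_i$. In statistics, $u$ is the data and $\varphi_u$ is the likelihood function. Put
\[
N=(-1)^r\chi(U),
\]
and call $u$ \emph{regular} if $\varphi_u$ has exactly $N$ critical points, all nondegenerate. Varchenko conjectured that general exponents are regular when $U$ is the complement of an essential hyperplane arrangement \cite{Var}, and Orlik and Terao proved this \cite{OT}. Huh proved it for every $U$: there is a nonzero polynomial $F$ such that $u$ is regular whenever $F(u)\ne0$ \cite[Theorem 1]{Huh}. The count also follows from the index formula of Franecki and Kapranov \cite{FK}. See \cite{BW,MRWW} for singular varieties and for characteristic classes.

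These results say nothing about the size of $F$. The irregular exponents have since been studied for several classes of varieties. Sattelberger and van der Veer found the hyperplanes over which critical points escape to infinity when $U$ is sch\"on \cite{SV}. Kayser, Kretschmer and Telen studied the logarithmic discriminant, over which critical points collide, for hyperplane arrangements \cite{KKT}. Goertz, Sturmfels and Telen characterized the regular exponents of scaled toric models \cite{GST}. Elimination theory bounds the degree of $F$ in terms of $n$ and the degrees of the equations of $U$, but these can be arbitrarily large for fixed $r$ and $N$.

We show that the Euler characteristic controls the exceptional exponents as well as the number of critical points.

\subsection{A topological bound for the exceptional exponents}

Throughout the paper we allow $f$ to be any \emph{finite unramified} morphism, that is, a proper immersion. Closed embeddings are the main case.

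\begin{Theorem}\label{main}
If $\chi(U)\neq0$, then there is a squarefree homogeneous polynomial $F$ with
\[
\deg F\le 3r^2\,|\chi(U)|
\]
such that $u\in\C^n$ is regular if and only if $F(u)\ne0$. If $\chi(U)=0$, then all exponents outside one hyperplane are regular.
\end{Theorem}

Suppose $N>0$. Theorem \ref{main} bounds the number of hyperplanes in \cite{SV} and the degree of the logarithmic discriminant, for every smooth very affine variety. It shows that there is a regular $u\in\Z_{\ge0}^n$ with $u_1+\cdots+u_n\le3r^2N$, since no nonzero polynomial of degree at most $3r^2N$ vanishes at all such points. It also shows that a random $u\in\{1,\ldots,M\}^n$ is irregular with probability at most $3r^2N/M$.

\subsection{A bound by twisted Hodge numbers}

For $\alpha\in(\Q/\Z)^n$, let $L_\alpha$ be the rank one local system on $U$ defined by $\varphi_\alpha$. If $\alpha$ avoids finitely many subgroups of codimension one in $(\R/\Z)^n$, then $L_\alpha$ has cohomology only in degree $r$. The numbers
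\[
h^p(\alpha)=\dim\Gr_F^pH^r(U,L_\alpha),\qquad 0\le p\le r,
\]
extend to locally constant functions on the complement of these subgroups; see Section \ref{twisted}. Let $\bar h^p$ be their mean values over $(\R/\Z)^n$. They are nonnegative, and their sum is $N$.

\begin{Theorem}\label{hodge}
Suppose $N>0$, and let $C$ be the curve of critical points of a general pencil of exponents. Then
\[
\deg F\ \le\ 2N-\chi(C)\ \le\ 12\sum_{p=0}^r\Big(p-\frac r2\Big)^2\,\bar h^p.
\]
\end{Theorem}

The degree bound in Theorem \ref{main} follows because $(p-r/2)^2\le r^2/4$.

To see where the second moment comes from, suppose that the forms $\omega_u$ generate the logarithmic cotangent bundle of a normal crossing compactification. Then $2N-\chi(C)$ is the logarithmic Chern number $rc_r+2c_1c_{r-1}$. For a compact manifold, Libgober and Wood expressed this number as a second moment of the $\chi_y$-genus \cite{LW}. The analogue of Theorem \ref{main} for subvarieties of abelian varieties thus follows from their formula and generic vanishing \cite{PS}; compare the Chern number inequalities of \cite{Li}.

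For a general very affine variety there is no such compactification, and $\chi(C)$ is not given by this Chern number. The main step of our proof expresses the contribution from infinity as a sum of squares. It was suggested by Hertling's work on the variance of the spectrum of a singularity \cite[Chapter 14]{Her}, and by the formula of Kokotov, Korotkin and Zograf for the Hodge class on spaces of admissible covers \cite{KKZ}.

\subsection{Optimality}

Let $\gamma_r$ be the supremum of $\deg F/N$ over all pairs $(U,f)$ of dimension $r$ with $N>0$.

\begin{Theorem}\label{sharp}
We have $r(r+2)\le\gamma_r\le3r^2$ for all $r$. Moreover $\gamma_1=3$ and $\gamma_2=8$, and these two suprema do not change if $f$ is required to be a closed embedding.
\end{Theorem}

For example, $U=\C\setminus\{0,1\}$ with $f=(z,1-z)$ has $N=1$ and $F=u_1u_2(u_1+u_2)$. We do not know whether $\gamma_r=r(r+2)$ for $r\ge3$. In those dimensions our examples are immersed, and we do not know whether they can be chosen embedded.

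\subsection{Organization}

Section \ref{pencils} constructs $F$ and bounds its degree in terms of the cusps of a map $U\to(\C^*)^2$. Section \ref{moments} computes second moments of Hodge numbers on curves and surfaces. Theorems \ref{main} and \ref{hodge} are proved in Section \ref{proof}, and Theorem \ref{sharp} in Section \ref{examples}.

\section{General pencils of master functions}\label{pencils}

\subsection{The variety of critical points}

Choose a smooth projective compactification $X$ of $U$ with simple normal crossing boundary $D=\sum D_j$, such that every $f_i$ extends to a morphism $X\to\PP^1$. Put
\[
w_j=(\ord_{D_j}f_1,\ldots,\ord_{D_j}f_n)\in\Z^n.
\]
Since $f$ is proper, $w_j\ne0$. The vectors $w_j$ of the components through a given point lie in a common closed orthant.

We recall the argument of \cite[Section 2]{Huh}, which applies to finite unramified $f$. The residue of $\omega_u$ along $D_j$ is $\langle u,w_j\rangle$. Call $u$ \emph{nonresonant} if these residues are all nonzero. In that case $\omega_u$ has no zeros on $D$ as a section of $\Omega^1_X(\log D)$. Its zero scheme is complete and affine, hence finite, and its length is $\int c_r(\Omega_X^1(\log D))=N$. The variety
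\[
\XX=\{(\zeta,u)\in U\times\C^n\mid\omega_u(\zeta)=0\}
\]
is a vector bundle of rank $n-r$ over $U$, so it is smooth, irreducible and affine of dimension $n$. By generic smoothness, general exponents are regular.

The purity statement in the next lemma is a variant of a theorem of Jelonek \cite{Jel}.

\begin{lemma}\label{purity}
If $N=0$, the irregular exponents lie in one of the hyperplanes $w_j^\perp$. If $N>0$, they form the zero set of a squarefree homogeneous polynomial $F$, and $\omega_u$ has fewer than $N$ isolated zeros whenever $F(u)=0$.
\end{lemma}

\begin{proof}
If $N=0$, the irregular set is the image of $\XX$, which is irreducible and contained in $\bigcup w_j^\perp$.

Suppose $N>0$, and let $Z$ be the normalization of $\C^n$ in the function field of $\XX$. A fiber $Z_u$ has at most $N$ points, with equality exactly when $Z$ is \'etale over $u$. By Zariski's main theorem, the birational morphism $\XX\to Z$ identifies the quasi-finite locus of $\XX\to\C^n$ with an open subset $Z'\subseteq Z$. Let $O$ be the open set of those $u$ over which $Z$ is \'etale and $Z_u\subseteq Z'$. Over $O$, the separated birational morphism $\XX\to Z$ has a section, so it is an isomorphism. Hence $u$ is regular if $u\in O$, and $\omega_u$ has fewer than $N$ isolated zeros if $u\notin O$.

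Suppose that $O'\setminus O$ has codimension at least two in an open set $O'\subseteq\C^n$. The section extends over $O'$, because $Z$ is normal and $\XX$ is affine. Also $Z$ is \'etale over $O'$, by purity of the branch locus. Thus $O'\subseteq O$. The complement of $O$ is therefore a hypersurface, and it is invariant under scaling.
\end{proof}

\subsection{The critical curve}

From now on $N>0$, so $n>r$. Let $u',u''\in\C^n$ be general, and let $C$ be the preimage in the projectivization of $\XX$ of the line they span. By Bertini's theorem, $C$ is a smooth irreducible curve of degree $N$ over this line. Lemma \ref{purity} and the additivity of the Euler characteristic give
\begin{equation}\label{deficiency}
\deg F\le\sum_{t\in\PP^1}(N-\#C_t)=2N-\chi(C).
\end{equation}
A dimension count shows that $\omega_{u'}$ and $\omega_{u''}$ have no common zero. So $C$ is identified with the locus in $U$ where they are linearly dependent.

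If $r=1$, then $C=U$ and both sides of the second inequality in Theorem \ref{hodge} equal $3N$. We assume $r\ge2$ until the end of Section \ref{proof}, and put $m=r-2$.

We say that a morphism from $U$ to a smooth variety is \emph{trivial at infinity} if it extends to a proper morphism which is smooth near the added boundary, and this boundary is a relative normal crossing divisor. The direct image of $\Q_U$ then commutes with base change, and all vanishing cycles come from critical points in $U$. The same holds for any local system on $U$.

\begin{lemma}\label{general}
For $(u',u'')\in\Z^n\times\Z^n$ outside a proper algebraic subset, the map
\[
\pi=(x,y)=(\varphi_{u'},\varphi_{u''}):U\longrightarrow(\C^*)^2
\]
has the following properties.
\begin{enumerate}
\item Its only singularities are folds and cusps. The function $y$ has $N$ critical points, all nondegenerate, and none is a cusp of $\pi$.
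\item Both $\pi$ and $y$ are trivial at infinity, and $y:C\to\C^*$ is finite.
\item If $\kappa$ is the number of cusps, then $2N-\chi(C)=3N+\kappa$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Locally, $\log f$ embeds $U$ in $\C^n$ and $\log\pi$ is a linear projection. By Mather's theorem \cite{Mat}, almost every linear projection of a submanifold to $\C^2$ has only folds and cusps. This is a condition on finite jets of $\omega_{u'}$ and $\omega_{u''}$, so it defines a constructible set of pairs, which therefore contains a dense Zariski open set. The remaining assertions hold when $u''$ is a general member of the pencil.(2) We require that $u''$ be nonresonant, and that the map $w\mapsto(\langle u',w\rangle,\langle u'',w\rangle)$ preserve the linear independence of pairs of vectors $w_j$. Consider a point of $D$ and the vectors $w_j$ of the components through it. If they are all proportional, they are positively proportional, and $y$ tends to $0$ or $\infty$ at the point. Otherwise $\dlog x$ and $\dlog y$ are independent in the fiber of $\Omega_X^1(\log D)$, and the point is not in the closure of $C$. It follows that $y$ has a zero or a pole at every puncture of $C$.

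Blow up boundary strata until $x$ and $y$ extend to morphisms to $\PP^1$. The new logarithmic cotangent bundle is the pullback of the old one. At a boundary point lying over $(\C^*)^2$, the forms $\dlog x$ and $\dlog y$ are independent in this bundle and have no residues. Their restrictions to the boundary stratum through the point are therefore independent. This proves that $\pi$ is trivial at infinity. The same argument applies to $y$, since $\dlog y$ does not vanish on $D$.

(3) On $C$, the form $\dlog y$ has a simple pole at every puncture. Its zeros are the critical points of $y$ on $U$ and the cusps. They are simple, by the local forms below. Hence $-\chi(C)=N+\kappa$.
\end{proof}

In suitable analytic coordinates at a point over $(x_0,y_0)$, the two local forms are
\begin{align}
x&=g_0(y)+g_1(y)z_0+z_0^3+z_1^2+\cdots+z_m^2 &&\text{at a cusp,}\label{cusp}\\
y&=y_0+g_2(x)+z_0^2+\cdots+z_m^2&&\text{at a critical point of $y$.}\label{fold}
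\end{align}
Here $g_1$ has a simple zero at $y_0$, and $g_2$ has a double zero at $x_0$. In both cases two critical values of $x$ on the level set of $y$ collide as $y\to y_0$. Their difference has order $3/2$ in $y-y_0$ in the first case, and order $1/2$ in the second.

\section{Second moments of Hodge numbers}\label{moments}

\subsection{Conventions}\label{conventions}

We use Saito's mixed Hodge modules \cite{Sai}. We allow twists by rank one local systems of finite order, regarded as eigenspaces of direct images from finite covers. Variations of Hodge structure are placed in degree zero, and the nearby and vanishing cycle functors $\psi$ and $\phi$ are unshifted. If $i$ is the inclusion of the zero set of a function, their unipotent parts satisfy
\begin{equation}\label{triangles}
[i^*K]=[\psi_1K]-[\phi_1K],\qquad[i^!K]=[\psi_1K(-1)]-[\phi_1K].
\end{equation}
For a virtual mixed Hodge structure $H$ and $a\in\R$, put
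\[
\mu_a(H)=\sum_p(p-a)^2\dim\Gr_F^pH.
\]
For a variation, $\mu_a$ is computed on a fiber. We use the Bernoulli polynomials $B_1(\theta)=\theta-\frac12$ and $B_2(\theta)=\frac16-\theta(1-\theta)$, and write $\{\cdot\}$ for the fractional part.

Let $Y$ be a smooth projective variety, $D=\sum D_v$ a simple normal crossing divisor, and $V$ a polarizable variation of Hodge structure on $Y\setminus D$ with quasi-unipotent local monodromy. On a sufficiently divisible root stack of $Y$ along $D$, the local monodromy is unipotent. By the nilpotent orbit theorem \cite{Sch}, the Hodge bundles of $V$ extend to graded pieces $\mathcal E^p$ of Deligne's canonical extension on this stack. The \emph{Griffiths class} of $V$ is
\[
\Lambda(V)=\sum_pp\,c_1(\mathcal E^p)\in H^2(Y,\Q).
\]
The direct images $E^p$ of the $\mathcal E^p$ on $Y$ are the graded pieces of the Deligne extension whose residues have eigenvalues in $[0,1)$.

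The isotropy groups attach to each $D_v$ a multiset of $\rk V$ \emph{pairs} $(p,\theta)$, where $p$ is a Hodge index and $\theta$ is an eigenvalue of the residue. Similarly, each crossing of two components carries a multiset of triples $(p,\theta,\theta')$. We write $\sum_{[v]}$ for a sum over the pairs of $D_v$, and use the same notation at points and crossings. The class $c_1(\mathcal E^p)-c_1(E^p)$ is the sum of $\theta D_v$ over all $v$ and all pairs of $D_v$ with index $p$.

We use the following standard facts.

\begin{enumerate}
\item[(H1)] The logarithmic de Rham complex computes the Hodge filtration \cite[Section 3]{Sai}, \cite{CLMS}:
\[
\sum_i(-1)^i\dim\Gr^p_FH^i(Y\setminus D,V)=\sum_j(-1)^j\chi\big(Y,\Omega_Y^j(\log D)\otimes E^{p-j}\big).
\]
\item[(H2)] The Chern character of the Deligne extension is determined by its residues \cite[Appendix B]{EV}:
\[
\sum_p\ch(E^p)=\operatorname{tr}\exp\Big(-\sum_v\operatorname{Res}_v\cdot D_v\Big).
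\]
In particular, $\sum_pc_1(\mathcal E^p)=0$. So $\Lambda$ is unchanged by Tate twists, and it vanishes if $V$ has a single Hodge index. By its definition, it is also unchanged by twists of finite order and compatible with finite pullbacks of curves.
\item[(H3)] Let $Y$ be a surface, and let $t$ be a function which is a reduced equation of $D_v$ away from the crossings. The limit Hodge bundles along $D_v$ are obtained by restricting the $\mathcal E^p$ and untwisting by roots of $t$; see \cite{Sch} and \cite[Section 3]{Sai}. Hence
\[
\deg\Lambda(\psi_tV)=\Lambda(V)\cdot D_v.
\]
At a crossing with $D_w$ carrying the triples $(p,\theta,\theta')$, the pairs of $\psi_tV$ are $(p,\{\theta'-\theta\ord_{D_w}t\})$.
\end{enumerate}

All these invariants are additive, so they extend to virtual variations of mixed Hodge structure. The \emph{generic class} of a complex of mixed Hodge modules is the virtual variation it defines on a dense open set.

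\subsection{Twisted Hodge numbers}\label{twisted}

Suppose that $\langle\alpha,w_j\rangle\notin\Z$ for every $j$. Then $L_\alpha$ has nontrivial monodromy around every $D_j$, so $H^*_c(U,L_\alpha)=H^*(U,L_\alpha)$. Since $U$ is affine, this cohomology is concentrated in degree $r$, and its dimension is $N$. It is a summand of $H^r$ of a finite \'etale cover, so its Hodge indices lie between $0$ and $r$.

By (H1) and Riemann--Roch, $h^p(\alpha)$ is a polynomial in the numbers $\{\langle\alpha,w_j\rangle\}$. Since its values are integers, it is locally constant where no $\langle\alpha,w_j\rangle$ is an integer. This justifies the definition of $\bar h^p$.

\subsection{Curves}

The vanishing cohomology of a $d$-dimensional node has rank one. Its pair $(p,\theta)$ is $(d/2,1/2)$ if $d$ is even and $((d+1)/2,0)$ if $d$ is odd \cite{Ste}. We say that a complex $K$ on a smooth curve has \emph{$\nu$ nodes of dimension $d$} if the pairs of all its vanishing cycles add up to $\nu$ copies of this pair. Put
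\[
\epsilon_d=\begin{cases}1/4&\text{if $d$ is even,}\\0&\text{if $d$ is odd.}\end{cases}
\]
The next lemma is the second moment of the usual formula for the Hodge numbers of a variation on a curve; compare \cite{DS}.

\begin{lemma}\label{curve}
Let $G$ be a smooth curve with smooth completion $\overline G$. Let $K$ be a complex on $G$ with generic class $V$ and with $\nu$ nodes of dimension $d$. Put $a=d/2$ and $P=p-a$. Then
\begin{multline*}
-\mu_{a+1/2}\big(R\Gamma(G,K)\big)=2\deg\Lambda(V)-\chi(G)\Big(\mu_a(V)+\frac{\rk V}4\Big)\\
-2\sum_{s\in\overline G\setminus G}\ \sum_{[s]}PB_1(\theta)+\epsilon_d\,\nu.
\end{multline*}
\end{lemma}

\begin{proof}
Suppose first that $K$ is smooth. Let $g$ be the genus of $G$ and $l$ its number of punctures. By (H1) and Riemann--Roch, the left side is
\[
\sum_p2P\deg E^p+\sum_p\rk E^p\Big[\big(P+\tfrac12\big)^2(g-1+l)+\big(P-\tfrac12\big)^2(g-1)\Big].
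\]
The expression in brackets equals $-\chi(G)(P^2+\frac14)+lP$. Substituting
\[
\sum_pP\deg E^p=\deg\Lambda(V)-\sum_s\sum_{[s]}P\theta
\]
gives the formula with $\nu=0$.

In general, apply this after removing the singular points of $K$. Removing $s$ adds
\[
\sum_{[s]}\Big(P^2+\tfrac14-2PB_1(\theta)\Big)=\sum_{[s]}\Big(\big(P+\tfrac12-\theta\big)^2+\theta(1-\theta)\Big)
\]
to the right side. Restoring it adds $-\mu_{a+1/2}(i_s^!K)$. By \eqref{triangles}, this cancels the terms with $\theta=0$ and adds $\mu_{a+1/2}(\phi_1K)$. A node therefore contributes $1/4$ if $d$ is even and $0$ if $d$ is odd.
\end{proof}

\subsection{Surfaces}

\begin{lemma}\label{surface}
Let $Y$, $D$, $V$ be as in Section \ref{conventions}, with $\dim Y=2$. Let $c_1,c_2$ be the Chern classes of $\Omega_Y^1(\log D)$, and put $P=p-a$. Then
\begin{align*}
\mu_{a+1}\big(R\Gamma(Y\setminus D,V)\big)={}&2\Lambda(V)\cdot c_1+c_2\,\mu_a(V)+\frac{c_1^2+c_2}6\rk V\\
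&+\sum_v\sum_{[v]}\Big(B_2(\theta)D_v^2-2PB_1(\theta)\,c_1\cdot D_v\Big)\\
&+2\sum_e\sum_{[e]}B_1(\theta)B_1(\theta'),
\end{align*}
where $e$ runs over the crossings of $D$.
\end{lemma}

\begin{proof}
Let $\eta_1,\eta_2$ be the Chern roots of $\Omega_Y^1(\log D)$. By (H1) and Riemann--Roch, the left side is twice the coefficient of $\tau^2$ in
\[
\int_Y\ \sum_pe^{\tau P}\ch(E^p)\cdot\prod_v\frac{D_v}{1-e^{-D_v}}\cdot\prod_{i=1}^2\frac{\eta_i\sinh((\tau+\eta_i)/2)}{\sinh(\eta_i/2)}.
\]
The last product is
\[
c_2+\tau c_1+\tau^2\Big(1+\frac{c_1^2+c_2}{12}\Big)+O(\tau^3).
\]
Thus only three quantities enter: the number $\mu_a(V)$, the class
\[
\sum_pPc_1(E^p)=\Lambda(V)-\sum_v\sum_{[v]}P\theta D_v
\]
together with $\sum_pP\rk E^p$, and the class $\sum_p\ch(E^p)$, which is given by (H2). The lemma follows from the expansion
\[
e^{-\theta D_v}\frac{D_v}{1-e^{-D_v}}=1-B_1(\theta)D_v+\tfrac12B_2(\theta)D_v^2.\qedhere
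\]
\end{proof}

\section{Proof of Theorems \ref{main} and \ref{hodge}}\label{proof}

Fix $\pi=(x,y)$ as in Lemma \ref{general}. Put
\[
K=R\pi_*\Q_U[m],\qquad a=m/2,\qquad P=p-a,
\]
and let $V$ be the generic class of $K$. It is defined on the complement of $\pi(C)$ in $(\C^*)^2$.

We average over twists of finite order. A mean value is the limit of the averages over the $M$-torsion points as $M\to\infty$; for the piecewise polynomial functions that occur, it is the integral. We use
\begin{equation}\label{means}
\int_0^1B_1=\int_0^1B_2=0,\qquad 2\int_0^1B_1(\beta)B_1(\{\beta+\theta\})\,d\beta=B_2(\{\theta\}).
\end{equation}

\subsection{Reduction to a Griffiths class}

For $\alpha\in\Q/\Z$, write $x^\alpha$ for the corresponding rank one local system, and consider the complex
\[
H_\alpha=Ry_*(K\otimes x^\alpha)[1]
\]
on $\C^*$. By Lemma \ref{general}, it has $N$ nodes of dimension $m+1$. Let $\lambda(\alpha)$ be the degree of the Griffiths class of its generic class. Apply Lemma \ref{curve} to $H_\alpha\otimes y^\beta$ and take the mean over $\beta$. The terms at $0$ and $\infty$ disappear, and $\chi(\C^*)=0$, so
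\begin{equation}\label{reduction}
\int_0^1\sum_p\Big(p-\frac r2\Big)^2h^p(\alpha u'+\beta u'')\,d\beta=2\lambda(\alpha)+\epsilon_{m+1}N.
\end{equation}
It remains to bound the mean value $\bar\lambda$ of $\lambda(\alpha)$ from below.

\subsection{A semistable model}

Choose a smooth projective connected curve $R$, a finite morphism $R\to\PP^1$ of degree $d$ to the $y$-line, and a finite set $\Sigma\subset R$ with the following properties.
\begin{itemize}
\item The curve $R^\circ=R\setminus\Sigma$ is \'etale over $\C^*$, and its image avoids the critical values of $y|_C$.
\item Over $R^\circ$, the curve $C$ splits into disjoint sections, and $\pi(C)$ splits into the disjoint graphs of functions $\xi_1,\ldots,\xi_k:R^\circ\to\C^*$.
\end{itemize}
Let $n_i$ be the number of sections of $C$ lying over the graph of $\xi_i$, and put $b=-\chi(R^\circ)$. We keep the names $K$ and $V$ for their pullbacks to $R^\circ\times\C^*$. On a fiber, $K$ has $n_i$ nodes of dimension $m$ at $\xi_i$.

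Let $S_0,S_\infty,S_1,\ldots,S_k$ be the sections $x=0,\infty,\xi_1,\ldots,\xi_k$ of $R\times\PP^1$. We separate them in two stages.

In the first stage, we blow up points of $S_0$ and $S_\infty$ until these two sections are disjoint from the others. Each fiber becomes a chain joining $S_0$ to $S_\infty$. We call the crossings of these chains \emph{inner}. The order of $x$ changes by $\pm1$ across an inner crossing.

In the second stage, we blow up intersection points of $S_1,\ldots,S_k$ until they are disjoint. A section meets a fiber at a smooth point, so the fibers remain reduced and no crossing is ever blown up. Each blowup of this stage creates one crossing $e$, which we call \emph{outer}. The order of $x$ does not change across it. Let $Z_e$ be the total transform of the corresponding exceptional curve. It is the tree of rational curves lying beyond $e$. Put
\[
k_e=\#\{i\mid S_i\cap Z_e\neq\emptyset\},\qquad\nu_e=\sum_{S_i\cap Z_e\neq\emptyset}n_i.
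\]

Let $q:Y\to R$ be the resulting surface. In the rest of this section, $D$ denotes the union of $q^{-1}(\Sigma)$ and all the sections, and $\Lambda=\Lambda(V)\in H^2(Y,\Q)$. The first stage is toroidal, and adjunction gives $S_i^2=0$ for $1\le i\le k$ at its end. Writing $Y_\eta$ for a general fiber, we obtain on $Y$
\[
c_1\equiv bY_\eta+\sum_{i=1}^kS_i+\sum_eZ_e,\qquad S_i^2=-\#\{e\mid S_i\cap Z_e\ne\emptyset\},
\]
where $e$ runs over the outer crossings. Adjunction also gives $c_1\cdot Y_\eta=k$, $c_1\cdot S_i=b$ and $c_1\cdot Z_e=k_e-1$. Therefore
\begin{equation}\label{chern}
c_1^2=2bk+\sum_e(k_e-1),\qquad c_2=\chi(Y\setminus D)=bk.
\end{equation}

For an outer crossing $e$, let $t$ be a local parameter of $R$ at $q(e)$. We write $\sum_{(e)}$ for the sum over the pairs at $e$ of the variation $\psi_tV$ on the component of $Z_e$ containing $e$. Define
\[
\delta_e=2\Lambda\cdot Z_e+\epsilon_m\nu_e-\sum_{(e)}\theta(1-\theta).
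\]

\begin{proposition}\label{local}
We have $2d\,\bar\lambda=\sum_e\delta_e$, where the sum is over the outer crossings.
\end{proposition}

\begin{proof}
For each tuple $\beta=(\beta_s)_{s\in\Sigma}$ of elements of $\Q/\Z$ with sum zero, choose a rank one local system $M_\beta$ of finite order on $R^\circ$ with these local exponents. Since $\Sigma$ has at least two points, each $\beta_s$ is equidistributed. We compute in two ways the mean value $Q$, over $\beta$ and then over $\alpha$, of
\[
\mu_{a+1}\big(R\Gamma(Y\setminus D,\ V\otimes x^\alpha\otimes q^*M_\beta)\big).
\]
Put
\[
A=2\Lambda\cdot Y_\eta+k\Big(\mu_a(V)+\frac{\rk V}2\Big)-2\sum_{i=1}^k\sum_{[S_i]}PB_1(\theta).
\]

First use Lemma \ref{surface}. Along a component $D_v$ of $q^{-1}(s)$, the twist shifts $\theta$ by $\beta_s+\alpha\ord_{D_v}x$. Along $S_0$ and $S_\infty$ it shifts $\theta$ by $\pm\alpha$, and along the other sections it has no effect. By \eqref{means}, the terms attached to the following have mean zero: vertical components, $S_0$ and $S_\infty$, crossings lying on a section, and inner crossings. By \eqref{means} and (H3), an outer crossing contributes
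\[
\sum_{(e)}B_2(\theta)=\frac{\rk V}6-\sum_{(e)}\theta(1-\theta).
\]
The self-intersections of $S_1,\ldots,S_k$ contribute
\[
\sum_iS_i^2\Big(\frac{\rk V}6-\epsilon_mn_i\Big)=\sum_e\Big(\epsilon_m\nu_e-\frac{k_e\rk V}6\Big).
\]
Together with \eqref{chern}, this gives
\begin{equation}\label{first}
Q=bA+2\sum_{i=1}^k\Lambda\cdot S_i+\sum_e\delta_e.
\end{equation}

Next, push forward along $q^\circ:Y\setminus D\to R^\circ$. The class $W_\alpha=-[Rq^\circ_*(V\otimes x^\alpha)]$ is a virtual variation of rank $k\rk V$. By Lemma \ref{curve} on a fiber, the mean of $\mu_{a+1/2}(W_\alpha)+\frac14\rk W_\alpha$ is $A$. By Lemma \ref{curve} on $R^\circ$,
\begin{equation}\label{second}
Q=bA+\operatorname{mean}_\alpha\,2\deg\Lambda(W_\alpha).
\end{equation}

Finally, let $\iota_i$ be the inclusion of the graph of $\xi_i$ in $R^\circ\times\C^*$. The pullback of $H_\alpha$ to $R^\circ$ has class $W_\alpha-\sum_i[\iota_i^!(K\otimes x^\alpha)]$. The vanishing cycles of $K$ along this graph have a single Hodge index, so their Griffiths class is zero. Thus \eqref{triangles}, (H2) and (H3) give
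\[
d\,\lambda(\alpha)=\deg\Lambda(W_\alpha)-\sum_{i=1}^k\Lambda\cdot S_i.
\]
The proposition follows on comparing \eqref{first} and \eqref{second}.
\end{proof}

\subsection{Positivity of the local terms}

Fix an outer crossing $e$. The part of a nearby fiber of $q$ which specializes to $Z_e\setminus\{e\}$ is a disc $\mathbb D_e$. It contains exactly those points $\xi_i$ for which $S_i$ meets $Z_e$. Choose a point $*$ near its boundary, and put
\[
\Phi_e=\operatorname{Cone}\big(R\Gamma(\mathbb D_e,K)\longrightarrow K_*\big).
\]
Up to homotopy, $\pi^{-1}(\mathbb D_e)$ is obtained from $\pi^{-1}(*)$ by attaching $\nu_e$ cells of dimension $m+1$. So $\Phi_e$ is a vector space of dimension $\nu_e$, placed in degree zero. Moving $*$ around the boundary of the disc defines a monodromy operator on $\Phi_e$.

\begin{proposition}\label{squares}
Let $\exp(-2\pi\sqrt{-1}\,\theta_j)$, $1\le j\le\nu_e$, be the eigenvalues of the monodromy on $\Phi_e$. There are rational numbers $\sigma_j$ such that
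\[
\delta_e=\sum_{j=1}^{\nu_e}\sigma_j^2,\qquad\sigma_j\equiv\theta_j-\frac{m+1}2\pmod\Z.
\]
\end{proposition}

The orientation of the boundary is immaterial, since the eigenvalues are roots of unity and the operator is defined over $\Q$.

\begin{proof}
Let $\Psi=\psi_tK$. For a component $D_v$ of $Z_e$, let $D_v^*$ be obtained from $D_v$ by removing the singular points of the fiber.

Near a point $S_i\cap D_v$, the complex $K$ is constructible with respect to a normal crossing divisor, so $\psi_t$ commutes with restriction to $S_i$. By \eqref{triangles} and (H3), $\Psi$ has $n_i$ nodes of dimension $m$ at this point. Lemma \ref{curve} therefore applies to $\Psi|_{D_v^*}$, whose Griffiths class has degree $\Lambda\cdot D_v$.

The Milnor fiber of $t$ at a crossing is an annulus, which retracts to either end. Hence $\Psi|_{D_v}$ is the derived direct image of $\Psi|_{D_v^*}$. The stalk of $\Psi$ at a crossing has class $[\psi_1\Psi]-[\psi_1\Psi(-1)]$, where $\psi_1$ is taken along either branch. By the Mayer--Vietoris sequence,
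\[
[R\Gamma(Z_e\setminus\{e\},\Psi)]=\sum_{D_v\subseteq Z_e}[R\Gamma(D_v^*,\Psi)]-\sum_{e'}[\Psi_{e'}],
\]
where $e'$ runs over the singular points of $Z_e$.

Apply $-\mu_{a+1/2}$ to this identity. The stalk at $e'$ contributes $-2\sum_{\theta=0}P$. By (H3), the pairs on the two branches at $e'$ correspond under $(p,\theta)\mapsto(p,\{-\theta\})$. So the two boundary terms of Lemma \ref{curve} at $e'$ add up to $2\sum_{\theta=0}P$, and the contributions of $e'$ cancel. Since $\sum_v\chi(D_v^*)=1$, we obtain
\begin{multline*}
-\mu_{a+1/2}\big(R\Gamma(Z_e\setminus\{e\},\Psi)\big)
=2\Lambda\cdot Z_e+\epsilon_m\nu_e-\sum_{(e)}\Big(P^2+\tfrac14+2PB_1(\theta)\Big)\\
=\delta_e-\sum_{(e)}\big(P+\theta-\tfrac12\big)^2.
\end{multline*}

Restriction to a punctured neighborhood of $e$ in $Z_e$, followed by specialization, is a morphism of complexes of mixed Hodge structures
\[
R\Gamma(Z_e\setminus\{e\},\Psi)\longrightarrow\psi_{e,1}\Psi.
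\]
Its cone $\Phi_{e,1}$ is the unipotent part of $\Phi_e$, and the other generalized eigenspaces of $\Phi_e$ are those of $\psi_e\Psi$. The last identity becomes
\[
\delta_e=\mu_{a+1/2}(\Phi_{e,1})+\sum_{(e),\ \theta\ne0}\big(P+\theta-\tfrac12\big)^2.
\]
Because $\Phi_e$ is concentrated in degree zero, all multiplicities on the right are nonnegative. The right side is thus a sum of $\nu_e$ squares of the form $(p+\theta_j-\frac{m+1}2)^2$ with $p\in\Z$.
\end{proof}

\subsection{End of the proof}

By Proposition \ref{squares}, the outer crossings over $y=0$ and $y=\infty$ contribute nonnegative terms to Proposition \ref{local}. This is all we need to know about them.

Let $e$ be an outer crossing over $y_0\in\C^*$. Since $y|_C$ is finite, the functions $\xi_i$ are units at $q(e)$, and $\mathbb D_e$ shrinks to a point $(x_0,y_0)\in(\C^*)^2$. By excision in disjoint Milnor balls, $\Phi_e$ and its monodromy split as a direct sum over the points $\zeta\in C\cap\pi^{-1}(x_0,y_0)$.

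Suppose that $\zeta$ is a cusp or a critical point of $y$, and that both critical values colliding at $\zeta$ lie in $\mathbb D_e$. We then say that $e$ \emph{encloses} $\zeta$. The summand of $\zeta$ has dimension two, and there are two cases.
\begin{enumerate}
\item If $\zeta$ is a cusp, then by \eqref{cusp} its monodromy is that of $z_0^3+z_1^2+\cdots+z_m^2$. Hence $\sigma\equiv\pm1/6\pmod\Z$, and the two squares add up to at least $1/18$.
\item If $\zeta$ is a critical point of $y$, then by \eqref{fold} the monodromy of the local fiber is the square of that of a node. So the summand is unipotent, $\sigma\equiv(m+1)/2\pmod\Z$, and the two squares add up to at least $2\epsilon_m$.
\end{enumerate}

Let $s\in\Sigma$ lie over $y_0$ with ramification index $\rho_s$. The number of crossings over $s$ which enclose $\zeta$ is the number of blowups needed to separate the two sections, that is, the order at $s$ of the difference of the two critical values. This is $3\rho_s/2$ in the first case and $\rho_s/2$ in the second. Since $\sum_s\rho_s=d$, Proposition \ref{local} gives
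\[
2\bar\lambda\ \ge\ \kappa\cdot\frac32\cdot\frac1{18}+N\cdot\frac12\cdot2\epsilon_m=\frac\kappa{12}+\epsilon_mN.
\]
Now $\epsilon_m+\epsilon_{m+1}=1/4$. By \eqref{reduction} and Lemma \ref{general},
\[
12\int_0^1\!\!\int_0^1\sum_p\Big(p-\frac r2\Big)^2h^p(\alpha u'+\beta u'')\,d\beta\,d\alpha\ \ge\ \kappa+3N=2N-\chi(C).
\]

The right side is the same for all general pencils. Choose a sequence of integral pencils as in Lemma \ref{general} such that each nonzero vector of $\Z^n$ is orthogonal to only finitely many of them. By Weyl's criterion, the corresponding subtori equidistribute in $(\R/\Z)^n$. The functions $h^p$ are bounded and continuous almost everywhere, so their means over these subtori converge to $\bar h^p$. With \eqref{deficiency}, this proves Theorem \ref{hodge}. Theorem \ref{main} follows from it and Lemma \ref{purity}. \qed

\begin{remark}
For singular varieties there is no bound in terms of the dimension and the maximum likelihood degree. Let $w_1,\ldots,w_k$ be pairwise independent vectors which generate $\Z^2$ and have sum zero. The Horn uniformization $u\mapsto\prod_j\langle u,w_j\rangle^{w_j}$ parametrizes a plane curve of maximum likelihood degree one \cite{Kap,Huh2}. Its critical point leaves the torus over each of the $k$ lines $w_j^\perp$. In contrast, Theorem \ref{main} shows that the Horn uniformization of a smooth variety of maximum likelihood degree one needs at most $3r^2$ pairwise nonproportional linear forms.
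\end{remark}

\section{Surfaces and ball quotients}\label{examples}

\subsection{The bound for surfaces}

\begin{proposition}\label{eight}
If $r=2$ and $N>0$, then $\deg F\le8N$.
\end{proposition}

\begin{proof}
Let $(X,D)$ be as in Section \ref{pencils}. The forms $\omega_{u'}\wedge\omega_{u''}$ are sections of $K_X+D$ with no common zero on $U$. So the minimal model program for $K_X+D$ contracts only boundary curves. It ends with a divisorially log terminal pair $(X',D')$ such that $X'\setminus D'=U$ and $L=K_{X'}+D'$ is nef and effective \cite{KM}. The logarithmic Bogomolov--Miyaoka--Yau inequality \cite[Theorem 0.1]{Lan} bounds $L^2$ by three times the orbifold Euler characteristic of the pair, which here is $\chi(U)$. Thus $L^2\le3N$.

Let $C'$ be the closure of $C$ in $X'$. Since $L-C'$ is linearly equivalent to an effective divisor, $L\cdot C'\le L^2$. The Hodge index theorem then gives $C'^2\le L^2$.

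By adjunction, $(L+C')\cdot C'$ is the degree of the canonical divisor of the normalization of $C'$ plus the degree of the different. The different is effective and has coefficient at least one at every puncture of $C$. This is clear at smooth points of $X'$. The singular points are quotient singularities, and there it follows from the smooth case by the Riemann--Hurwitz formula. Therefore
\[
-\chi(C)\le(L+C')\cdot C'\le2L^2\le6N,
\]
and we conclude by \eqref{deficiency}.
\end{proof}

\subsection{Examples with a large discriminant}

\begin{proposition}\label{ball}
Let $X_1$ be a smooth compact quotient of the $r$-dimensional ball which admits an unramified morphism $g_1$ to an abelian variety $A$. Then there is a sequence of pairs $(U,f)$ of dimension $r$ with
\[
\liminf\ \deg F/N\ \ge\ r(r+2).
\]
If $g_1$ is an embedding, then every $f$ is a closed embedding.
\end{proposition}

\begin{proof}
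The variety $X_1$ is \'etale over the normalization of its image. Replacing it by this normalization, we may assume that $g_1$ is generically injective. Let $g:X_\ell\to A$ be a connected component of the pullback of $g_1$ under multiplication by $\ell$, and let $d_\ell$ be the degree of the \'etale cover $X_\ell\to X_1$.

Fix a line bundle $\Theta$ on $A$ whose sections separate $3$-jets at pairs of points, and put $n=2\dim A+2$. For general sections $s_0,\ldots,s_n$ of $\Theta$, set
\[
D=\{s_0\cdots s_n=0\}\subset X_\ell,\qquad U=X_\ell\setminus D,\qquad f_i=s_i/s_0.
\]
Then $D$ has simple normal crossings, and $f$ is finite and unramified. It is a closed embedding if $g_1$ is. The same holds if one section $s_i$ is omitted; let $N_i$ be the resulting signed Euler characteristic.

The class $\ell^2g^*\Theta$ is numerically the pullback of $g_1^*\Theta$. Hence each Chern number of $\Omega^1_{X_\ell}(\log D)$, divided by $d_\ell$, tends to the corresponding Chern number of $\Omega^1_{X_1}$. By Hirzebruch proportionality, the latter are proportional to those given by $(1+h)^{r+1}$. Writing $c_i$ for the logarithmic Chern classes, we get
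\begin{equation}\label{limits}
\frac{c_1c_{r-1}}{c_r}\longrightarrow\frac{r(r+1)}2,\qquad\frac{N_i}N\longrightarrow1\qquad(\ell\to\infty).
\end{equation}

The forms $\omega_u$ generate $\Omega^1_{X_\ell}(\log D)$. So the closure of $C$ in $X_\ell\times\PP^1$ is the smooth zero scheme of a section of $\Omega^1_{X_\ell}(\log D)\boxtimes\mathcal O(1)$, and it is transverse to $D$. By adjunction,
\begin{equation}\label{adjunction}
\sum_t(N-\#C_t)=2N-\chi(C)=rc_r+2c_1c_{r-1}.
\end{equation}
The pencil has $n+1$ resonant members, given by $u_i=0$, where $u_0=-u_1-\cdots-u_n$. Their contributions to the left side are $N-N_i$.

We claim that every other member contributes at most one. Fix the pencil and vary the sections $s_i$. At two points with distinct images in $A$, the $3$-jets of $\log\varphi_u$ then vary submersively. Consider the following three configurations.
\begin{itemize}
\item Two degenerate critical points with distinct images in $A$ impose $2r+2$ conditions on $2r+1$ parameters.
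\item A critical point of Milnor number at least three imposes $r+2$ conditions on $r+1$ parameters.
\item A degenerate critical point on the locus where $g$ is not injective imposes $r+1$ conditions on at most $r$ parameters.
\end{itemize}
None of these occurs for general sections. A nonresonant member has $N$ critical points counted with multiplicity, so the claim follows.

By \eqref{adjunction}, we have $\deg F\ge rc_r+2c_1c_{r-1}-\sum_i(N-N_i)$. Since $c_r=N$, the proposition follows from \eqref{limits}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
The upper bounds are Theorem \ref{main} and Proposition \ref{eight}. In every dimension there are compact arithmetic ball quotients with positive first Betti number, and each of them has a finite \'etale cover whose Albanese map is an immersion \cite{LP}. Proposition \ref{ball} gives $\gamma_r\ge r(r+2)$.

For $r=1$, the closed embedding of $\C\setminus\{0,1\}$ in the introduction attains the value $3$. For $r=2$, take Hirzebruch's ball quotient, the $(\Z/5)^5$-cover of the quintic del Pezzo surface branched along its ten lines \cite{Hir}. It embeds in a product of Fermat quintic curves \cite{BC}, and hence in an abelian variety. Proposition \ref{ball} then gives closed embeddings with $\deg F/N$ tending to $8$.
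\end{proof}

\begin{thebibliography}{MRWW}

\bibitem[BC]{BC} I. Bauer and F. Catanese, \emph{Del Pezzo surfaces, rigid line configurations and Hirzebruch--Kummer coverings}, Boll. Unione Mat. Ital. \textbf{12} (2019).

\bibitem[BW]{BW} N. Budur and B. Wang, \emph{Bounding the maximum likelihood degree}, Math. Res. Lett. \textbf{22} (2015).

\bibitem[CLMS]{CLMS} S. Cappell, A. Libgober, L. Maxim and J. Shaneson, \emph{Hodge genera of algebraic varieties, II}, Math. Ann. \textbf{345} (2009).

\bibitem[DS]{DS} M. Dettweiler and C. Sabbah, \emph{Hodge theory of the middle convolution}, Publ. Res. Inst. Math. Sci. \textbf{49} (2013).

\bibitem[EV]{EV} H. Esnault and E. Viehweg, \emph{Logarithmic de Rham complexes and vanishing theorems}, Invent. Math. \textbf{86} (1986).

\bibitem[FK]{FK} J. Franecki and M. Kapranov, \emph{The Gauss map and a noncompact Riemann--Roch formula for constructible sheaves on semiabelian varieties}, Duke Math. J. \textbf{104} (2000).

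\bibitem[GST]{GST} M. Goertz, B. Sturmfels and S. Telen, \emph{The logarithmic $A$-discriminant}, arXiv:2610.29204.

\bibitem[Her]{Her} C. Hertling, \emph{Frobenius manifolds and moduli spaces for singularities}, Cambridge University Press, 2002.

\bibitem[Hir]{Hir} F. Hirzebruch, \emph{Arrangements of lines and algebraic surfaces}, in Arithmetic and geometry, Vol. II, Birkh\"auser, 1983.

\bibitem[Huh1]{Huh} J. Huh, \emph{The maximum likelihood degree of a very affine variety}, Compos. Math. \textbf{149} (2013), 1245--1266.

\bibitem[Huh2]{Huh2} J. Huh, \emph{Varieties with maximum likelihood degree one}, J. Algebr. Stat. \textbf{5} (2014).

\bibitem[Jel]{Jel} Z. Jelonek, \emph{The set of points at which a polynomial map is not proper}, Ann. Polon. Math. \textbf{58} (1993).

\bibitem[Kap]{Kap} M. Kapranov, \emph{A characterization of $A$-discriminantal hypersurfaces in terms of the logarithmic Gauss map}, Math. Ann. \textbf{290} (1991), 277--285.

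\bibitem[KKT]{KKT} L. Kayser, A. Kretschmer and S. Telen, \emph{Logarithmic discriminants of hyperplane arrangements}, arXiv:2410.11675.

\bibitem[KKZ]{KKZ} A. Kokotov, D. Korotkin and P. Zograf, \emph{Isomonodromic tau function on the space of admissible covers}, Adv. Math. \textbf{227} (2011).

\bibitem[KM]{KM} J. Koll\'ar and S. Mori, \emph{Birational geometry of algebraic varieties}, Cambridge University Press, 1998.

\bibitem[Lan]{Lan} A. Langer, \emph{Logarithmic orbifold Euler numbers of surfaces with applications}, Proc. London Math. Soc. \textbf{86} (2003).

\bibitem[Li]{Li} P. Li, \emph{K\"ahler hyperbolic manifolds and Chern number inequalities}, Trans. Amer. Math. Soc. \textbf{372} (2019).

\bibitem[LW]{LW} A. Libgober and J. Wood, \emph{Uniqueness of the complex structure on K\"ahler manifolds of certain homotopy types}, J. Differential Geom. \textbf{32} (1990).

\bibitem[LP]{LP} C. Llosa Isenrich and P. Py, \emph{Subgroups of hyperbolic groups, finiteness properties and complex hyperbolic lattices}, Invent. Math. \textbf{235} (2024).

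\bibitem[Mat]{Mat} J. Mather, \emph{Generic projections}, Ann. of Math. \textbf{98} (1973).

\bibitem[MRWW]{MRWW} L. Maxim, J. Rodriguez, B. Wang and L. Wu, \emph{Logarithmic cotangent bundles, Chern--Mather classes, and the Huh--Sturmfels involution conjecture}, arXiv:2202.00554.

\bibitem[OT]{OT} P. Orlik and H. Terao, \emph{The number of critical points of a product of powers of linear functions}, Invent. Math. \textbf{120} (1995).

\bibitem[PS]{PS} M. Popa and C. Schnell, \emph{Generic vanishing theory via mixed Hodge modules}, Forum Math. Sigma \textbf{1} (2013).

\bibitem[Sai]{Sai} M. Saito, \emph{Mixed Hodge modules}, Publ. Res. Inst. Math. Sci. \textbf{26} (1990).

\bibitem[SV]{SV} A.-L. Sattelberger and R. van der Veer, \emph{Maximum likelihood estimation from a tropical and a Bernstein--Sato perspective}, Int. Math. Res. Not., rnac016; arXiv:2101.03570.

\bibitem[Sch]{Sch} W. Schmid, \emph{Variation of Hodge structure: the singularities of the period mapping}, Invent. Math. \textbf{22} (1973).

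\bibitem[Ste]{Ste} J. Steenbrink, \emph{Mixed Hodge structure on the vanishing cohomology}, in Real and complex singularities (Oslo, 1976), Sijthoff and Noordhoff, 1977.

\bibitem[Var]{Var} A. Varchenko, \emph{Critical points of the product of powers of linear functions and families of bases of singular vectors}, Compos. Math. \textbf{97} (1995).

\end{thebibliography}

\end{document}
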